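# ISOENERGETIC BIFURCATION DIAGRAMS OF THE TWO-FIELD KOVALEVSKAYA GYROSTAT ON THE PENCIL so(5)–e(3,2)–so(3,2)

Claude

*Autonomous unpublished manuscript*

The classification of isoenergetic bifurcation diagrams, known for the heavy Kovalevskaya–Yehia gyrostat, is extended to the gyrostat in two fields on the algebras so(5), so(3,2) and their common contraction. The separating set is found explicitly in the five-dimensional space of parameters, for all regular values of the Casimir functions. Outside this set the family of diagrams is proved to be smoothly locally trivial. Existence of critical motions is decided by sign conditions on three polynomials.

## 1. Statement of the problem

The Kovalevskaya gyrostat in two constant fields belongs to a family of Hamiltonian systems on $\mathbb R^{10}(M,S,\alpha,\beta)$, where $M,\alpha,\beta\in\mathbb R^3$, with the brackets

$$
\begin{gathered}
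\{M_i,M_j\}=\varepsilon_{ijk}M_k,\quad \{M_i,\alpha_j\}=\varepsilon_{ijk}\alpha_k,\quad \{M_i,\beta_j\}=\varepsilon_{ijk}\beta_k,\quad \{S,M_i\}=0,\\
\{S,\alpha_i\}=-\beta_i,\quad \{S,\beta_i\}=\alpha_i,\quad
\{\alpha_i,\alpha_j\}=\{\beta_i,\beta_j\}=\varkappa\varepsilon_{ijk}M_k,\quad \{\alpha_i,\beta_j\}=-\varkappa\delta_{ij}S .
\end{gathered}\tag{1}
$$

The Lie algebra is so(5) for $\varkappa>0$, so(3,2) for $\varkappa<0$, and the contraction e(3,2) for $\varkappa=0$. Its Casimir functions are

$$
C_1=\varkappa(M^2+S^2)+\alpha^2+\beta^2,\qquad
C_2=(\varkappa SM+\alpha\times\beta)^2+\varkappa\big[(\alpha\cdot M)^2+(\beta\cdot M)^2\big].
$$

The gyrostatic momentum and the energy are

$$
\lambda=\tfrac12(M_3-S),\qquad H=\tfrac14(M^2+S^2)-\alpha_1-\beta_2-\tfrac12\lambda^2 .
$$

In $C_1/2$ and $C_2$, replace $\varkappa,\alpha,\beta$ by $\varkappa-s/2$, $\alpha_s=\alpha+se_1$, $\beta_s=\beta+se_2$. Call the resulting polynomials $T(s)$ and $Q(s)$. With $\tau=h-\lambda^2/2$ and $\rho=C_1^2/4-C_2$ we have

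$$
\begin{aligned}
T&=s^2-(h+\tfrac12\lambda^2)s+\tfrac12C_1,\\
Q&=s^4-2\tau s^3+(C_1+\tau^2-k)s^2-2gs+C_2,\\
P:=T^2-Q&=-2\lambda^2s^3+(k+2\lambda^2h)s^2+\big[2g-C_1(h+\tfrac12\lambda^2)\big]s+\rho .
\end{aligned}\tag{2}
$$

Here $h$ is the value of $H$, and the second line defines functions $G,K$ with values $g,k$. The same substitution turns (1) into a bracket that is affine in $s$ and has Casimir functions $T(s),Q(s)$. Hence $H,G,K$ commute. They also commute with $\lambda$, which generates a circle action, and reduction by this action leaves three degrees of freedom. The bi-Hamiltonian structure behind this construction goes back to I. Marshall [4].

For $\varkappa=0$ put $M=(2\omega_1,2\omega_2,\omega_3+\lambda)$ and use the circle action to make $\alpha\cdot\beta=0$. This gives the gyrostat of A.G. Reyman and M.A. Semenov-Tian-Shansky [3] with field intensities $a,b$. Here $C_1=a^2+b^2$, $C_2=a^2b^2$, and $H,G,K$ are as in [5]. For $\beta=0$ we get H.M. Yehia's case [2], with $G=(M\cdot\alpha/2)^2$.

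For one field, M.P. Kharlamov, I.I. Kharlamova and E.G. Shvedov [1] found the admissible parts of the bifurcation surfaces and a separating set in the $(h,\lambda)$-plane. A detailed topological atlas followed in [8]. For two fields and $\varkappa=0$, M.P. Kharlamov [5] found the critical set and the surfaces carrying the diagram, and raised the problem of classifying the isoenergetic diagrams. Some of the separating surfaces were obtained by I.I. Kharlamova and G.E. Smirnov [6]. P.E. Ryabov, G.E. Smirnov and M.P. Kharlamov [7] found the nodal points of one critical subsystem. For $\varkappa=0$ these include most of the degenerate points in Section 4, but some existence conditions in [7] rest on an unproved hypothesis. We know of no corresponding study for $\varkappa\ne0$.

Our aim is a complete and unconditional separating set for the whole pencil (Proposition 4). We assume $\lambda>0$ and consider two cases.

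- **Regular case:** $C_2\rho\ne0$. The phase space is the entire common level of $C_1,C_2,\lambda$. A point is critical if the differentials of $C_1,C_2,\lambda,H,G,K$ are dependent there.
- **One-field case:** $\varkappa=0$, $\beta=0$, $|\alpha|=1$. As in [1], critical points are those of $H\times G\times K$ on the five-dimensional phase space.

Fix the parameters $(\varkappa,C_1,C_2,\lambda,h)$. The *admissible region* $D$ is the image of the level $H=h$ under $G\times K$. The *diagram* $\Sigma\subset D$ is the image of the critical points on this level.

## 2. Critical set and bifurcation curves

Put $s=2\varkappa-2y^2$. We write the Lax matrix of [3] as the skew-symmetric $5\times5$ matrix $L(y)$ with entries

$$
L_{ij}=y\,\varepsilon_{ijk}M_k,\quad L_{i4}=(\alpha_s)_i,\quad L_{i5}=(\beta_s)_i\quad(i,j\le3),\qquad L_{45}=-yS .
$$

Let $J=\operatorname{diag}(1,1,1,-1,-1)$. Let $\mathfrak k$ and $\mathfrak p$ be the spaces of skew matrices commuting and anticommuting with $J$. Then $L=L_0+yL_1+y^2L_2$, where $L_0\in\mathfrak p$ and $L_1\in\mathfrak k$ are arbitrary and $L_2\in\mathfrak p$ is fixed.

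The vector of Pfaffians of $L$ is

$$
\pi=\big(y^2SM+\alpha_s\times\beta_s,\ \ y\,\beta_s\cdot M,\ \ -y\,\alpha_s\cdot M\big).
$$

It satisfies $L\pi=0$ and $\pi\cdot\pi=Q$. All scalar products are bilinear. The characteristic polynomial is

$$
\det(\mu-L)=\mu\big[(\mu^2+T)^2-P\big].\tag{3}
$$

Put $\langle X,X'\rangle=-\frac12\operatorname{tr}XX'$, $Z=L^3+TL$ and $Y=L^3+2TL$. Expressing $T,P,Q$ through the eigenvalues gives

$$
\begin{gathered}
dT=\langle L,dL\rangle,\qquad dP=-2\langle Z,dL\rangle,\qquad dQ=2\langle Y,dL\rangle,\\
\langle L,L\rangle=2T,\qquad\langle Z,Z\rangle=2TP,\qquad\langle Y,Y\rangle=2TQ .
\end{gathered}\tag{4}
$$

In particular, $\pi=0$ implies $Y=0$. Also, $T$ bounds $L_0$ and $L_1$, so the energy levels are compact, locally uniformly in the parameters.

The following criterion is a version, for our matrix, of a standard principle of Lax theory (compare [9]).

**Proposition 1.** *In the regular case a point is critical if and only if $Y(y_0)=0$ or $Z(y_0)=0$ for some $y_0\in\mathbb C$. In the one-field case it is critical if and only if $G=0$ or one of these equalities holds with $y_0\neq0$.*

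*Proof.* Let $s_0$ correspond to $y_0$. By (4), the equalities give $dQ(s_0)=0$ or $dP(s_0)=0$, which is a nontrivial relation between the integrals. In the one-field case $G$ is a square, so $G=0$ implies $dG=0$.

For the converse, note that $L$ and $Y$ can be linearly dependent only where $Y=0$ or $Z=0$. Indeed, let $L^3=cL$. If $c=0$, then $T=0$. If $c\neq0$, then $L=0$, or $L$ is diagonalizable with $T=-c/2$ or $T=-c$.

So suppose, in the regular case, that $L$ and $Y$ are independent for all $y$. A relation between the integrals says that the constant term of $\langle X,\delta L_0+y\,\delta L_1\rangle$ vanishes for all variations, where

$$
X=\varphi L+\psi Y,\qquad\varphi\in\operatorname{span}(1,y^{-2}),\quad\psi\in\operatorname{span}(1,y^{-2},y^{-4},y^{-6}).
$$

Thus the coefficients $X_0$ and $X_{-1}$ vanish. Write $X=X^++X^-$, where $X^+$ contains the powers $\ge0$ and $X^-$ the powers $\le-2$. Then $[L,X^+]$ contains only positive powers and $[L,X^-]$ only nonpositive ones. Their sum is zero, so both vanish.

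For generic $y$ the centralizer of $L$ is spanned by $L$ and $Y$. Hence $X^\pm=\varphi^\pm L+\psi^\pm Y$ with rational coefficients. By independence, $\varphi^+$ and $\psi^+$ are polynomials vanishing at $0$.

By (4), $Z$ has degree exactly 5. Its leading coefficient lies in $\mathfrak k$ and is therefore independent of $L_2$. From

$$
X^-=(\varphi^-+T\psi^-)L+\psi^-Z=O(y^{-2})
$$

we get $\psi^-=O(y^{-7})$ at infinity. But $\psi^-=\psi-\psi^+$ contains no power below $-6$. So $\psi^-=0$, and then $\psi=0$. Now $\varphi^-=O(y^{-4})$, and in the same way $\varphi=0$. The relation is trivial.

In the one-field case, add multiples of $d\lambda$ and $dC_1$ to the relation so that it holds for all variations of $M,S,\alpha$. By circle invariance it also holds for $\delta\beta=\alpha$. Now $\psi$ has no constant term and $X_{-1}=0$. The matrix $X_0\in\mathfrak p$ has zero fourth column, and its fifth column is orthogonal to $\alpha$. So $X_0$ commutes with $L_0$ and is orthogonal to it, and the splitting above still applies.

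If $g\ne0$, then (4) shows that $Y=yY_1+\dots$ with $0\ne Y_1\in\mathfrak k$. Hence $\varphi^+$ and $y\psi^+$ are polynomials. The properties of $X_0$ force both to vanish at $0$, and the argument ends as before. ∎

By (4), $Y(y_0)=0$ makes $s_0$ a root of $Q$, and a multiple root if $y_0\ne0$. The same holds for $Z$ and $P$. The points where $Q$ or $P$ has a real multiple root $s\neq0$ form the curves

$$
\begin{aligned}
\Gamma_Q:&\quad g=(\tau-s)s^2+C_2/s,&& k=3s^2-4\tau s+\tau^2+C_1-C_2/s^2,\\
\Gamma_P:&\quad g=\tfrac12C_1(h+\tfrac12\lambda^2)-\lambda^2s^2-\rho/s,&& k=4\lambda^2s-2\lambda^2h+\rho/s^2 .
\end{aligned}\tag{5}
$$

On both curves $2\,dg+s\,dk=0$, and $dk/ds$ vanishes exactly at triple roots. They touch at the nonzero roots of $T$, where the two values of $dk/ds$ differ by $2T'(s)^2/s$.

The curves do not depend on $\varkappa$. For $\varkappa\ne0$ we also need their tangent lines at $s=2\varkappa$,

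$$
\ell_Q:\ Q(2\varkappa)=0,\qquad \ell_P:\ P(2\varkappa)=0 .
$$

## 3. Existence of motions and admissible regions

For real $y$ the matrix $L$ is real and skew-symmetric. By (3), every motion therefore satisfies

$$
T(s)\ge0,\qquad P(s)\ge0,\qquad Q(s)\ge0\qquad\text{for all } s\le2\varkappa .\tag{6}
$$

Real spectral curves were applied to the classical top in [12]. Here we construct the motions directly. The sign of $\lambda$ needs no attention, because $(M,S)\mapsto(-M,-S)$ changes it and replaces $L(y)$ by $L(-y)$.

On the subspace $M_2=\alpha_2=\beta_1=\beta_3=0$, a permutation of indices gives

$$
L=\begin{pmatrix}0&\Xi\\-\Xi^{\mathsf T}&0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}yM_3&\alpha_1+s\\-yM_1&\alpha_3\\-\beta_2-s&yS\end{pmatrix},\qquad
\Xi^{\mathsf T}\Xi=\begin{pmatrix}T+E&yN\\yN&T-E\end{pmatrix}.\tag{7}
$$

Here $E$ and $N=2\lambda s+\text{const}$ are real polynomials in $s$ of degree at most one, and $P=E^2+y^2N^2$. To invert (7) we adapt the unimodular extension idea of C. Hanselka and R. Sinn [10], keeping track of parity.

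**Proposition 2.** *Let $T,P,Q$ be as in (2), and let $P=E^2+y^2N^2$ with $E,N$ of the form just described. Suppose that $T,Q>0$ for $s\le2\varkappa$, and that $T+E<0$ at every real root of $Q$. Then (7) has a real solution.*

*Proof.* Put $W_\pm=T\pm E$, so that $Q=W_+W_--y^2N^2$. A common root of $W_+$ and $Q$ would be a root of $y^2N^2$, hence real, which is excluded. So $-W_+$ is invertible modulo $Q$ and positive at the real roots of $Q$. It is therefore a square in $\mathbb R[s]/(Q)$, and $1+W_+f^2=f_1Q$ for some $f,f_1\in\mathbb R[s]$. The matrix

$$
\mathcal G(y)=\begin{pmatrix}W_+&yN&0\\yN&W_-&f\\0&f&f_1\end{pmatrix}
$$

has leading minors $W_+$, $Q$, $1$, all positive for real $y$. It satisfies $\mathcal G(-y)=J_1\mathcal G(y)J_1$, where $J_1=\operatorname{diag}(1,-1,-1)$.

The matrix Fejér–Riesz theorem says that a polynomial matrix which is positive semidefinite on $\mathbb R$ equals $\Omega^*\Omega$ there, with $\Omega$ a square complex polynomial matrix (see [10]). For $\mathcal G$, the determinant of $\Omega$ is constant. Two such factors therefore differ by a polynomial matrix that is unitary on $\mathbb R$, hence constant. So the condition $\Omega(0)=\mathcal G(0)^{1/2}$ determines $\Omega$ uniquely. By uniqueness, $\Omega$ is real and $\Omega(-y)=J_1\Omega(y)J_1$.

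The first two columns of $\Omega$ thus have parities (even, odd, odd) and (odd, even, even). Their squared lengths are $W_\pm=4y^4+\dots$. A constant orthogonal transformation of the rows brings them to the form $\Xi$. ∎

**Sufficiency of (6).** Put $y=i\eta$. By (6), the roots of $P$ below $2\varkappa$ have even multiplicity. Hence

$$
P(2\varkappa+2\eta^2)=\chi(\eta)\chi(-\eta),
$$

where $\chi=4\lambda\eta^3+\dots$ is real and has all its roots in $\operatorname{Re}\eta\le0$. Define $E,N$ by $\chi=-E+\eta N$. Then $P=E^2+y^2N^2$.

Replace $T$ by $T+\delta$, keeping $P$. For all small $\delta>0$, the new $T$ and $Q$ are positive for $s\le2\varkappa$, and $Q$ does not vanish at the root of $N$. At a real root of $Q$ we may take $\eta>0$. There $\chi(\eta)>0$ and $\chi(\eta)\chi(-\eta)=T^2\ge0$, so $E<0$. Moreover $E^2=T^2+\eta^2N^2>T^2$. Proposition 2 applies, and by compactness we can let $\delta\to0$. Thus (6) describes $D$.

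We now take a point of $D$ and decide whether its preimage contains a critical point.

**Roots with real $y_0$.** If $Q$ or $P$ vanishes at $s_0\le2\varkappa$, then (4) gives $Y(y_0)=0$ or $Z(y_0)=0$ on the entire preimage.

**Nonreal multiple roots.** These occur only when $Q=U^2$, with $U$ a positive monic quadratic. On the subspace $M_1=M_2=\alpha_3=\beta_3=0$ we have $\pi=(0,0,U,0,0)$, where

$$
\begin{aligned}
2(T-U)&=4\lambda^2y^2+(\alpha_1-\beta_2)^2+(\alpha_2+\beta_1)^2,\\
2(T+U)&=(M_3+S)^2y^2+(\alpha_1+\beta_2+2s)^2+(\alpha_2-\beta_1)^2 .
\end{aligned}
$$

By (6), the prescribed polynomials $T\pm U$ are nonnegative for $s\le2\varkappa$, so they can be written in this form. At the resulting point, $\pi$ vanishes at the roots of $U$.

**Multiple roots $s_0>2\varkappa$.** Now $y_0$ is imaginary. For imaginary $y$, the operator $iL$ acts on the real space $V=\mathbb R^3\oplus i\mathbb R^2$ of signature $(3,2)$, and $\pi\in V$.

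We use dressing by a simple factor, as in [11]. Let $v\in V$ be a null eigenvector of $L(y_0)$, and let $V_0=\{v,\bar v\}^\perp$. Put $r=(y-y_0)/(y+y_0)$, and let $\Phi(y)$ act on $\mathbb Cv$, $V_0$, $\mathbb C\bar v$ by $r$, $1$, $r^{-1}$. Then $\Phi\in SO(5,\mathbb C)$ is real for real $y$, and $\Phi(-y)=J\Phi(y)J$, $\Phi(\infty)=I$.

In $\widetilde L=\Phi L\Phi^{-1}$, the block $v\to\bar v$ is zero by skew-symmetry. The blocks $v\to V_0$ and $V_0\to\bar v$ are divided by $r$, but they vanish at $y_0$. So $\widetilde L$ has no pole at $y_0$, and by reality none at $-y_0$. It is therefore the matrix of another real point with the same $T$ and $Q$.

*(α) The root belongs to $Q$.* If $\pi(y_0)=0$, the point is already critical. Otherwise take $v=\pi(y_0)$. Since $\pi\cdot\pi$ has a multiple zero at $y_0$, the function $v\cdot\pi(y)$ vanishes there to second order. Hence $\widetilde\pi=\Phi\pi$ vanishes at $y_0$, and the new point is critical.

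*(β) The root belongs to $P$, and $T(s_0)>0$.* The eigenvalues of $L(y_0)$ are $\nu,\nu,-\nu,-\nu,0$, with $i\nu$ real. If $Z(y_0)\ne0$, the eigenspaces for $\pm\nu$ are lines, spanned by $v\in V$ and $v'$ respectively.

By (3), $\partial_y\det(L-\nu)=0$ at $y_0$. This means $v'\cdot L'(y_0)v=0$. The middle block $L^0$ of $L(y_0)$, acting on $V_0$, has eigenvalues $\nu,0,-\nu$. We have $v'=v''+cv$, where $v''\in V_0$ and $L^0v''=-\nu v''$.

The matrix $\widetilde L(y_0)$ is block triangular in the opposite direction, with the same diagonal blocks. Its block $v\to V_0$ is proportional to the $V_0$-component of $L'(y_0)v$. This vector is orthogonal to $v''$, so it lies in the image of $L^0-\nu$. Therefore $\widetilde L(y_0)$ has two independent eigenvectors for $\nu$. By skew-symmetry it is diagonalizable, and $\widetilde Z(y_0)=0$.

*(γ) The root belongs to $P$, $T(s_0)<0$, and $Q$ has no real root above $s_0$.* Write $P=(s-s_0)^2(e_0^2+4\lambda^2y^2)$ with $e_0\ge0$. Take $E=e_0(s-s_0)$ and $N=2\lambda(s-s_0)$.

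After replacing $T$ by $T+\delta$ with small $\delta>0$, all real roots of $Q$ lie in $(2\varkappa,s_0)$. At these roots $E\le0$ and $E^2>T^2$. Apply Proposition 2 and let $\delta\to0$. At the limiting point $\Xi^{\mathsf T}\Xi$ is scalar at $y_0$, so $Z(y_0)=0$.

*(δ) The root belongs to $P$, $T(s_0)<0$, and $Q$ has only simple roots, one of them above $s_0$.* We show that $Z(y_0)=0$ is impossible.

Write $P=2\lambda^2(s-s_0)^2(s_1-s)$, and let $s_+$ be the first root of $Q$ above $s_0$. Since $P(s_+)\ge0$, we have $s_1\ge s_+$. The polynomial $T$ has a root in $[2\varkappa,s_0)$, and there $Q=-P<0$. So the nearest root $s_-$ of $Q$ below $s_0$ exceeds $2\varkappa$.

On $[s_-,s_+]$ we have $0\le Q\le T^2$. As the roots of $Q$ are simple, $T<0$ on this whole segment. Put $R=(s-s_0)\sqrt{2\lambda^2(s_1-s)}$.

For $s\ne s_0$ inside the segment, $\pi^\perp\subset V$ splits into orthogonal planes $\Pi_\pm$ on which $(iL)^2=T\pm R<0$. Both planes are definite. Since $\pi\cdot\pi>0$, exactly one of them is positive. The planes are the eigenspaces of the involution $L^{-1}Z/R$ on $\pi^\perp$. If $Z(y_0)=0$, this involution is continuous at $s_0$, so the same plane is positive throughout.

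At $s_-$ we have $R=T$, so $\Pi_+$ extends to a definite plane. It is orthogonal to $\pi$, which is null there, and nonzero because the root is simple. The complement of a negative plane in $V$ is positive definite, so $\Pi_+$ must be positive. At $s_+$ we have $R=-T$, and the same argument shows that $\Pi_-$ is positive. This is a contradiction.

Finally, if $T$ vanishes at a multiple root of $P$, that root is also a multiple root of $Q$. Together with Proposition 1, these cases give the following description.

**Proposition 3.** *The region $D$ is the compact convex set defined by (6). A point of $D$ belongs to $\Sigma$ if and only if at least one of the following holds:*

1. *$\varkappa\ne0$ and the point lies on $\ell_P$ or $\ell_Q$;*
2. *$Q$ has a multiple root;*
3. *$P$ has a multiple root $s_0$, and either $T(s_0)\ge0$ or $Q$ has no real root above $s_0$.*

Convexity holds because $P$ and $Q$ are affine in $(g,k)$.

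## 4. Separating set

For a point $(g,k)$, let $m$ be the sum of (multiplicity $-\,1$) over all complex roots of $P$ and of $Q$. Increase $m$ by one if a double root of $T$ is a multiple root of $P$. We call the point *nodal* if $m\ge2$, and *degenerate* if $m\ge3$.

The *weight* $w$ is $m$ plus the number of lines $\ell_P,\ell_Q$ through the point. A *marked diagram* is $\Sigma$ together with the function $w$. Two marked diagrams are *equivalent* if a diffeomorphism of the plane matches $D$, $\Sigma$ and $w$.

Comparison with (2) shows that the nodal points are of five kinds. In each kind, $g$ and $k$ are read off from the given polynomial.

**(a)** Cusps of $\Gamma_Q$: $Q=(s-u)^3(s+3u-2\tau)$, where $3u^4-2\tau u^3+C_2=0$.

**(b)** The cusp of $\Gamma_P$: $P=2\lambda^2(s_c-s)^3$, where $2\lambda^2s_c^3=\rho$.

**(c)** Squares: $Q=U^2$, where $U=s^2-\tau s+\gamma$ and $\gamma^2=C_2$.

**(d)** Tangencies: $P=(s-u)^2(\rho/u^2-2\lambda^2s)$, where $T(u)=0$ and $u\ne0$.

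**(e)** Crossings: $Q$ has a real multiple root $u$, and $P$ has a multiple root $s_0\ne u$.

Crossings admit a polynomial parametrization. Since the cubic $P$ cannot have two multiple roots, $P(u)=T(u)^2>0$. So the remaining root of $P$ can be written as $u+2\xi^2$, with the sign of $\xi\neq0$ chosen so that $T(u)=2\lambda\xi(u-s_0)$. Put $u-s_0=2\xi\zeta$ and $z=s-u$. The condition $P'(u)=2T(u)T'(u)$ then gives

$$
\begin{aligned}
T&=z^2+\lambda(2\xi-\zeta)z+4\lambda\xi^2\zeta,\qquad P=2\lambda^2(z+2\xi\zeta)^2(2\xi^2-z),\\
Q&=z^2\big[z^2+2\lambda(2\xi-\zeta+\lambda)z+\lambda\zeta(\lambda\zeta+4\lambda\xi+8\xi^2)\big].
\end{aligned}\tag{8}
$$

The bracket has discriminant $4\lambda(2\xi+\lambda)^2(\lambda-2\zeta)$. The parameters $h,C_1,C_2$ are found from $T$ and $Q$ at $s=0$.

We can now list the degenerate points. For a square,

$$
P=(T-U)(T+U),\qquad T-U=-\lambda^2s+\tfrac12C_1-\gamma,\qquad T+U=2s^2-2hs+\tfrac12C_1+\gamma .\tag{9}
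$$

It is degenerate when $T+U$ has a double root, when $U$ has a double root, or when the two factors of $P$ share a root. These are rows 1–3 of the table below.

For a tangency,

$$
Q=(s-u)^2\big[s^2-2(\tau-u)s+C_2/u^2\big],\qquad \tau-u=\frac{C_1}{2u}-\lambda^2 .\tag{10}
$$

It is degenerate when $u$ is a double root of $T$, a triple root of $P$, or a triple root of $Q$. These are rows 4–6.

In all remaining cases the point is a crossing at which $P$ or $Q$ has a triple root. By (8), this means $\zeta=-\xi$ or $\lambda\zeta=-4\xi(2\xi+\lambda)$. These are rows 7 and 8.

| Row | Point | Relation between the parameters |
|---|---|---|
| 1 | (c) | $h^2=C_1+2\gamma$ |
| 2 | (c) | $(h-\lambda^2/2)^2=4\gamma$ |
| 3 | (c) | $h=\dfrac{C_1-2\gamma}{2\lambda^2}+\dfrac{\lambda^2(C_1+2\gamma)}{2(C_1-2\gamma)}$ |
| 4 | (d) | $h=u+\dfrac{C_1}{2u}-\dfrac{\lambda^2}{2}$, where $2u^2=C_1$ |
| 5 | (d) | the same $h$, with $u=s_c$ |
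| 6 | (d) | the same $h$, with $u^4+2\lambda^2u^3-C_1u^2+C_2=0$ |
| 7 | (b) | $h=2s_c-4\xi^2-3\lambda\xi-\lambda^2/2$, where $(s_c-2\xi^2)^2-\lambda\xi(3s_c-2\xi^2)=C_1/2$ |
| 8 | (a) | $h=\lambda^2/2+2u-n$, $\ C_2=u^3(u-2n)$, $\ C_1/2=u^2-2\xi(4\xi+3\lambda)u-16\xi^3(2\xi+\lambda)$, where $n=(2\xi+\lambda)(4\xi+\lambda)$ |

Neither the nodal points nor their polynomials depend on $\varkappa$. For each nodal point, let $\sigma$ be the largest number such that $T,P,Q\ge0$ on $(-\infty,\sigma]$. It is a root of a polynomial of degree at most four. By Proposition 3, the point lies in $D$ exactly when $2\varkappa\le\sigma$. It then lies in $\Sigma$, since either $Q$ has a multiple root, or $P$ has a triple root, above which $Q>0$.

**Proposition 4 (main result).** *Let $\mathcal C$ be the set of parameters $(\varkappa,C_1,C_2,\lambda,h)$, with $\lambda>0$ and $C_2\rho\ne0$, for which at least one of the following holds:*

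*(A) one of the relations 1–8 is satisfied, and $2\varkappa\le\sigma$ at the corresponding point;*

*(B) $\varkappa\neq0$, and at one of the nodal points (a)–(e) the number $2\varkappa$ is a root of $PQ$ not exceeding $\sigma$.*

*Then $\mathcal C$ is closed and nowhere dense. Outside $\mathcal C$ the family of marked diagrams is smoothly locally trivial, so its type is constant on each component of the complement. No marked diagram with parameters in $\mathcal C$ is equivalent to one with parameters outside $\mathcal C$.*

*The same statements hold for the subfamily $\varkappa=0$, and for the one-field case in the $(h,\lambda)$-plane.*

*Proof.* First we show that $\mathcal C$ is exactly the set where $w\ge3$ at some point of $D$.

At a point of $D$, the polynomial $T$ has no zero below $2\varkappa$. Such a zero would be double, and $0\le P\le T^2$ would give the cubic $P$ a fourfold root. If $T(2\varkappa)=0$, then $\varkappa\ne0$, both $P$ and $Q$ have multiple roots at $2\varkappa$, and $w\ge4$. This is what happens whenever the point lies on both lines. So $w\ge3$ means that the point is degenerate, or is nodal and lies on a line. These are (A) and (B).

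Such points belong to $\Sigma$, which proves the statement about non-equivalence. The set $\mathcal C$ is closed, because $w$ is upper semicontinuous and the regions $D$ form a closed, locally bounded family.

Each row of the table defines a semialgebraic set of dimension at most three in the space $(C_1,C_2,\lambda,h)$. In the one-field case, each row gives finitely many $h$ for each $\lambda$. For fixed $(C_1,C_2,\lambda,h)$ there are finitely many nodal points: a common arc of the algebraic curves (5) would have the same parameter $s$ on both, and would force $T\equiv0$. So (B) allows only finitely many $\varkappa$. Hence $\mathcal C$ is nowhere dense in each of the three families.

It remains to prove local triviality. Let $\Delta$ be the union of the lines and the set where $P$ or $Q$ has a multiple root. Consider $\Delta$ near a point of $D$ with $w\le2$.

A variation of $(g,k)$ changes $P$ and $Q$ by $\pm s(s\,\delta k+2\,\delta g)$. This realizes any 1-jet at one nonzero value of $s$, and any pair of values at two distinct nonzero values of $s$. In the one-field case we apply this to $Q/s$, with the line $g=0$ in the role of $\ell_Q$, and $s=0$ is then allowed. Factor off the multiple roots by the Weierstrass preparation theorem. In coordinates $(x_1,x_2)$ depending smoothly on the parameters, $\Delta$ takes one of the following forms.

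- If $w\le1$, it is empty or is $x_2=0$.
- At a triple root, it is $4x_1^3+27x_2^2=0$.
- If two conditions hold at distinct real values of $s$, it is $x_1x_2=0$.
- At a conjugate pair of double roots, it is the point $x_1=x_2=0$.
- If two conditions hold at the same value of $s$, it is $x_2(x_2-x_1^2)=0$.

In the last case, either $\Gamma_P$ touches $\Gamma_Q$ at a simple root of $T$, or one of these curves touches its line at $s=2\varkappa$. The tangency persists for nearby parameters. It is simple by the properties stated after (5).

Thus $\Delta$ is locally a product over the parameters. Stratify this product in the obvious way. On each connected stratum, the number of real roots of $P$ and of $Q$, their multiplicities, and their positions relative to $2\varkappa$ are constant. The inequality $T>0$ for $s\le2\varkappa$ persists throughout the chart.

On a stratum where $P$ has a multiple root $s_0$ and $Q$ has none, $Q(s_0)=T(s_0)^2\ne0$. So the sign of $T(s_0)$ and the number of roots of $Q$ above $s_0$ are constant too. By Proposition 3, $D$ and $\Sigma$ are unions of strata, and $w$ is constant on each stratum.

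Lift the coordinate vector fields of the parameter space tangentially to the strata in these charts, and trivially outside $D$. Glue the lifts by a partition of unity. The resulting fields are tangent to the strata along $D$, and their plane components have locally uniformly compact support. Their flows give the required trivialization. ∎

**Remark 1.** The hypersurfaces (B) have no analogue at $\varkappa=0$. For the points (c), formula (9) gives them as

$$
h=\frac{\lambda^2}{2}+2\varkappa+\frac{\gamma}{2\varkappa},\qquad
4\lambda^2\varkappa=C_1-2\gamma,\qquad
h=2\varkappa+\frac{C_1+2\gamma}{8\varkappa},
$$

subject to $2\varkappa\le\sigma$. For the other nodal points they are likewise obtained from the roots of the polynomials in (a), (b), (d), (8) and (10).

For the mechanical problem, $\varkappa=0$ and $a>b\ge0$, the condition $\sigma\ge0$ can be resolved completely.

- By (9), a point (c) is admissible exactly when $h\ge-\sqrt{C_1+2\gamma}$. This holds in rows 1–3.
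- A point (d) requires $u>0$, and then $T,P>0$ for $s\le0$. By (10), the remaining condition is $\tau-u\ge-ab/u$, that is, $2\lambda^2u\le(a+b)^2$.
- In rows 7 and 8, $\rho>0$ makes the remaining root of $P$ positive. So $P\geq0$ for $s\le0$, and $Q\ge0$ there implies $T\ge0$. Only the roots of $Q$ need checking.
- In row 7, the other two roots of $Q$ are $s_c-2\xi^2-\lambda(3\xi+\lambda)\pm\sqrt{\lambda(2\xi+\lambda)^3}$.
- In row 8, $Q=(s-u)^3(s-u+2n)$, and the case $n=0$ is already in row 2.

We obtain the following list.

**Proposition 5.** *For the gyrostat in two constant fields, and for its one-field limit $b=0$, the separating energies are exactly:*

1. *$h=\pm a\pm b$, with independent signs;*
2. *$h=\lambda^2/2\pm2\sqrt{ab}$;*
3. *$h=\dfrac{(a\pm b)^2}{2\lambda^2}+\dfrac{\lambda^2(a\mp b)^2}{2(a\pm b)^2}$;*
4. *the values in rows 4–6 with $0<u\le(a+b)^2/(2\lambda^2)$;*
5. *the values in row 7 with $\xi\le-\lambda/2$ or $s_c-2\xi^2-\lambda(3\xi+\lambda)\ge\sqrt{\lambda(2\xi+\lambda)^3}$;*
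6. *the values in row 8 with $u\ge\max(0,2n)$.*

The range of $u$ in item 4 agrees with the one stated in [7].

**Remark 2.** For $a=1$, $b=0$ the table reproduces the curves $A_1,\dots,A_{12}$ of [1].

| Row | 1 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| Curves | $A_1,A_2$ | $A_8$ | $A_9$ | $A_7$ | $A_6$ | $A_5,A_{10}$ | $A_3,A_4,A_{11},A_{12}$ |

For example, putting $u=0$ and $\xi=-x/4$ in row 8 gives $\lambda=x/2+2/x^3$ and $h=x^2/8+2/x^2-2/x^6$, with $x\ge\sqrt2$. These are $A_{11}$ and $A_{12}$.

Two further pieces appear that are not in the list of [1]. One is the curve $h=\lambda^2/2$, where the cusp of $\Gamma_Q$ enters $g\ge0$. The other is the continuation of $A_9$ to $1/(2\sqrt2)<\lambda^2\le1/\sqrt2$, where two tangency points are born. We use the one-field case as a check and claim no priority for it over [8].

Thus the separating set is known for all regular values of the Casimir functions on the pencil. The proof of Proposition 4 also yields the admissible intervals of $s$ in (5). Their endpoints can only be parameters of nodal points or of intersections with the lines, so one application of Proposition 3 settles each interval. Our classification concerns marked plane diagrams. We have not counted the components of the complement of $\mathcal C$, nor compared the Liouville foliations over equivalent diagrams.
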